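\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.63cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\step}[1]{\medskip\noindent{\bfseries\boldmath #1}}

\title{A short proof of the bandwidth theorem for graph transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_h$ be graphs on the same $n$ vertices, each of minimum degree at least $(1-1/k+o(1))n$, where $h$ is large. The transversal bandwidth theorem of Chakraborti, Im, Kim and Liu states that every $k$-colorable graph with $n$ vertices, $h$ edges, bounded maximum degree and bandwidth $o(n)$ can be assembled from one edge of each $G_i$. We give a short proof. It combines a greedy embedding along one weakly regular partition with an absorber that treats leftover vertices and leftover colors in the same way. Neither the blow-up lemma nor the uncolored bandwidth theorem is used.
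\end{abstract}

\section{Introduction}

Many existence theorems have a colorful form, in which several objects each satisfy the hypothesis and the conclusion has to be built from one piece of each. For subgraph containment, this was formalized by Joos and Kim~\cite{JK}.

\begin{defn}
Let $\G=(G_1,\dots,G_h)$ be a collection of graphs on a common vertex set $V$. A graph on $V$ is a \emph{$\G$-transversal} if its edges can be listed as $e_1,\dots,e_h$ with $e_c\in E(G_c)$ for every $c$. The indices $c$ are called \emph{colors}.
\end{defn}

Joos and Kim extended Dirac's theorem to transversals. Asymptotically optimal degree conditions followed for clique factors (Cheng, Han, Wang and Wang~\cite{CHWW}), for general factors and spanning trees (Montgomery, M\"uyesser and Pehova~\cite{MMP}), and for powers of Hamilton cycles (Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia~\cite{GHMPS}). See~\cite{SWW} for a survey.

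For a single host graph, a general result of this type is the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}. Here the \emph{bandwidth} of a graph is the least $b$ for which its vertices can be ordered so that adjacent vertices are at most $b$ places apart. Chakraborti, Im, Kim and Liu~\cite{CIKL} established the transversal version.

\begin{theorem}[\cite{CIKL}]\label{main}
Given $\eps>0$ and positive integers $k,\Delta$, one can find $\alpha>0$ and $h_0$ for which the following is true. Suppose that $H$ has $n$ vertices and $h\ge h_0$ edges, that $\Delta(H)\le\Delta$ and $\chi(H)\le k$, and that $H$ has bandwidth at most $\alpha n$. Then every collection $\G=(G_1,\dots,G_h)$ of graphs on a common set of $n$ vertices, each of minimum degree at least $(1-\frac1k+\eps)n$, has a $\G$-transversal isomorphic to $H$.
\end{theorem}

The proof in~\cite{CIKL} embeds $H$ piece by piece, with a new host graph and a new regular partition for each piece. It relies on a strengthened blow-up lemma, a connection lemma for passing between two partitions, a version of the bandwidth theorem with target sets, and the color absorber of~\cite{MMP}. Cheng and Staden~\cite{CS} later proved a transversal blow-up lemma, again from the ordinary blow-up lemma and that color absorber.

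We give a proof of Theorem~\ref{main} that needs none of these tools. Besides standard probabilistic inequalities, it quotes only Hall's theorem and the Hajnal--Szemer\'edi theorem. The main new ingredient is Lemma~\ref{lem:local}. It shows, directly from the degree condition, that a random placement of the surroundings of a vertex or edge of $H$ is a useful absorber with probability bounded away from zero. Once such absorbers are in place, the rest of $H$ can be embedded greedily. Taking all the graphs $G_c$ equal gives a proof of the bandwidth theorem by absorption; Lang and Sanhueza-Matamala~\cite{LS} remarked in 2024 that no such proof was available.

Theorem~\ref{main} allows $h$ to be much smaller than $n$. For instance, $H$ may be an expander on at most $\alpha n$ vertices together with isolated vertices. In~\cite[Section~6]{CIKL} one deletes the isolated vertices and shrinks the host to match, but in this example the bandwidth is then no longer small compared with the number of vertices. We therefore treat this range directly, in Case~2 of Section~\ref{sec:proof}.

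Several ideas are borrowed. Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and was applied to colors in~\cite{MMP}. Exchanging a leftover vertex for an embedded one is as in B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}, and small balls of $H$ are embedded in advance by Allen, B\"ottcher, Ehrenm\"uller, Schnitzer and Taraz~\cite{ABEST}. Weak hypergraph regularity was applied to graph collections in~\cite{CHWW,CS}, and our greedy embedding is a variant of the one in~\cite{CS}. Sending intervals of $H$ to random cliques and joining these by clique-walks follows Condon, Kim, K\"uhn and Osthus~\cite{CKKO} and~\cite{CIKL}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $|H|=|V(H)|$, and we ignore rounding where it is harmless. The notation $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$.

From now on $\eps,k,\Delta,H$ and $\G$ are as in Theorem~\ref{main}. Let $V$ be the common vertex set and $C=[h]$ the set of colors, regarded as disjoint from $V$. Choose constants, from right to left, with
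\[
0<1/h_0,\alpha\ll\beta\ll\xi\ll\eta\ll\zeta\ll\mu\ll\rho\ll\eps,1/k,1/\Delta .
\]
As $H$ has an edge, $k\ge2$. We delete the isolated vertices of $H$, since they can be put on unused vertices at the end, but we keep $V$ and $n=|V|$ unchanged. Thus
\[
2h/\Delta\le |H|\le\min\{2h,n\}.
\]
Fix an ordering of $V(H)$ in which adjacent vertices are at most $\alpha n$ places apart. Fix also a proper coloring $\kappa:V(H)\to[k]$ with \emph{classes} $X_i=\kappa^{-1}(i)$, chosen so that as many edges as possible meet $X_k$. This last choice matters only in Case~2. The word \emph{color} will always refer to $C$.

We use three standard facts. The third is the convexity argument of Erd\H{o}s~\cite{Erdos}.

\begin{lemma}[Chernoff's inequality, see~\cite{JLR}]
Let $X$ be a sum of independent indicator variables. If $\E X\ge a$, then $\Prob[X\le a/2]\le e^{-a/8}$. If $\E X\le a$, then $\Prob[X\ge2a]\le e^{-a/3}$.
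\end{lemma}

\begin{theorem}[Hajnal and Szemer\'edi~\cite{HS}]\label{thm:HS}
If $k$ divides $|G|$ and $\delta(G)\ge(1-\frac1k)|G|$, then $V(G)$ can be partitioned into $k$-cliques.
\end{theorem}

\begin{lemma}\label{lem:box}
Suppose that a tuple of $r$ independent random variables lies in a set $\mathcal E$ with probability $p$. Take $L$ independent copies of each variable. Then, with probability at least $p^{L^r}$, all $L^r$ tuples formed by choosing one copy of each variable lie in $\mathcal E$.
\end{lemma}
\begin{proof}
Replace the variables by their $L$ copies one at a time. If $q$ is the conditional probability of the current event given all the other variables, then the replacement changes its probability from $\E q$ to $\E[q^L]\ge(\E q)^L$.
\end{proof}

\subsection{Placements}

The vertices and edges of $H$ are its \emph{elements}, of two \emph{kinds}. A \emph{value} for a vertex is a member of $V$, and a value for an edge is a member of $C$. A \emph{placement} $\phi$ gives values to some of the elements. It is \emph{valid} if
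\[
\phi(x)\phi(y)\in E(G_{\phi(xy)})\quad\text{whenever $x$, $y$ and the edge $xy$ are all placed.}
\]
Our goal is an injective valid placement of all elements. For an unplaced element $z$, let $A_\phi(z)$ be the set of \emph{admissible} values: those that, given to $z$, would violate none of the above conditions involving $z$. Admissible values may already be in use.

For $I\subseteq V(H)$, let $S(I)$ consist of the vertices of $I$ and all edges meeting $I$. Let $\partial I$ be the set of vertices outside $I$ with a neighbor in $I$.

\subsection{Clique-walks}

Walks of cliques go back to Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}. It is convenient to fix one abstract walk. We write $Q(j)$ for the $j$th entry of a tuple $Q$.

\begin{lemma}\label{lem:walk}
Let $t=1+\binom{k+1}2$. There is a graph $W$ with ordered $k$-cliques $Q_1,\dots,Q_t$ satisfying the following.
\begin{enumerate}[label=\textbf{W\arabic*}]
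\item\label{W1} $Q_1$ and $Q_t$ are disjoint and no edge joins them. The other vertices can be listed so that each has at most $k$ neighbors among $Q_1\cup Q_t$ and the vertices listed before it.
\item\label{W2} If $Q_i(j)=Q_{i'}(j')$, then $j=j'$.
\item\label{W3} If $F\subseteq H$ and $g:V(F)\to[t]$ changes by at most one along each edge, then $x\mapsto Q_{g(x)}(\kappa(x))$ is a homomorphism from $F$ to $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take two disjoint ordered $k$-cliques $Q_1$ and $Q'$. We turn $Q_1$ into $Q'$ in rounds $j=1,\dots,k$. In round $j$, for $i=j+1,\dots,k$ in turn, replace the $i$th entry of the current tuple by a new vertex joined to the other $k-1$ entries and to $Q'(j)$. Then replace the $j$th entry by $Q'(j)$. At that moment the entries before $j$ lie in $Q'$ and those after $j$ were created in this round. So every tuple obtained is a clique, and after $\binom{k+1}2$ replacements we reach $Q_t=Q'$.

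Properties \ref{W1} and \ref{W2} are immediate. Consecutive cliques differ in one position only, so in \ref{W3} the ends of an edge are sent to different positions of a single clique.
\end{proof}

\subsection{Regularity for graph collections}

The \emph{density} of a box $U_1\times U_2\times U_3\subseteq V\times V\times C$ is the proportion of its triples $(u,v,c)$ with $uv\in E(G_c)$. The box is \emph{dense} if every sub-box $U_1'\times U_2'\times U_3'$ with $|U_i'|\ge\eta|U_i|$ for $i\in[3]$ has density at least $d:=\eps/5$.

The next lemma is a form of weak regularity~\cite{Chung,CS}. We include the proof because $h$ and $n$ need not be comparable. Note that our reduced graphs have vertices of $V$, rather than clusters, as their vertices.

\begin{lemma}\label{lem:reg}
There are disjoint subsets of $V$ of size at least $\xi n$ and disjoint subsets of $C$ of size at least $\xi h$, all called \emph{clusters}, and graphs $R_c$ $(c\in C)$ with $V(R_c)\subseteq V$, satisfying the following.
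\begin{enumerate}[label=\textbf{R\arabic*}]
\item\label{R1} If $uv\in E(R_c)$, then $u,v,c$ lie in clusters whose product is dense. Colors in the same cluster have the same graph $R_c$.
\item\label{R2} Every vertex of $R_c$ has at least $(1-\frac1k+\frac\eps2)n$ neighbors in $R_c$.
\item\label{R3} Call $c\in C$ \emph{typical} if $|R_c|\ge(1-\eta)n$, and call $v\in V$ \emph{typical} if it lies in at least $(1-\eta)h$ of the graphs $R_c$. All but at most $\eta h$ colors and $\eta n$ vertices are typical.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta=\eta^5$. Partitions of $V$ and $C$ divide $V\times V\times C$ into boxes. Call such a box \emph{irregular} if it has a sub-box, containing at least a $\theta$-fraction of each side, whose density differs from its own by more than $\theta$. Start with the trivial partitions. While the irregular boxes contain more than $\theta n^2h$ triples, refine the partitions by the sides of one such sub-box from each. This raises the mean square of the density of the box containing a random triple by at least $\theta^6$. So we stop with at most $M=M(\theta)$ parts in each partition.

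Let the clusters be the parts of size at least $\xi n$ or $\xi h$, respectively. A box is \emph{bad} if it is irregular or one of its sides is not a cluster. As $\xi\le\theta/M$, bad boxes contain at most $4\theta n^2h$ triples. Let $V_c$ be the set of $u$ such that $(u,v,c)$ lies in a bad box for at most $\eta n$ vertices $v$. Then $u\notin V_c$ for at most $4\eta^4nh$ pairs $(u,c)$, so all but $4\eta^3h$ colors satisfy $|V_c|\ge(1-\eta)n$. For these colors, let $R_c$ be the graph on $V_c$ in which distinct $u,v$ are adjacent if the box of $(u,v,c)$ is not bad and has density at least $\eps/4$. For the other colors, let $R_c$ have no vertices.

Now \ref{R1} is clear, and \ref{R3} holds because $u\notin V(R_c)$ for at most $\eta^2nh$ pairs $(u,c)$. For \ref{R2}, let $u\in V(R_c)$. By the degree condition, the density of the box of $(u,v,c)$ is at least $1-\frac1k+\eps$ on average over $v\in V$. It is thus at least $\eps/4$ for at least $(1-\frac1k+\frac{3\eps}4)n$ vertices $v$, and at most $2\eta n+1$ of these are not neighbors of $u$ in $R_c$.
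\end{proof}

We fix these clusters and graphs. There are at most $1/\xi$ clusters of each kind, and typical vertices and colors lie in clusters by \ref{R1} and \ref{R2}.

\section{Proof sketch}

A greedy algorithm can embed $H$ along dense boxes as long as every cluster has some room to spare. We create this room by leaving a few vertices and edges of $H$, the \emph{holes}, unplaced until the end. A hole $z_0$ is then filled by a switch. Given an unused value $b$, we find an element $z$ whose current value is admissible for $z_0$ and for which $b$ is admissible. The value of $z$ moves to $z_0$, and $z$ receives $b$.

To make such switches available, we place the surroundings of many far-apart elements $z$ at random. The distance layers around $z$ can follow a clique-walk. This lets us ask that two arbitrary values be admissible for $z$, and also that the embedding can continue from the boundary in arbitrary clusters. The proof has four steps.

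\step{Step 1.} Choose clusters for a part of $H$ that contains many disjoint balls.

\step{Step 2.} Build the absorber inside these balls (Lemma~\ref{lem:absorb}).

\step{Step 3.} Choose clusters for the rest of $H$, taking into account what the absorber has used.

\step{Step 4.} Embed greedily (Lemma~\ref{lem:embed}) and fill the holes.

\medskip
When $h\ge\beta n$, Steps 1 and 3 send short intervals of $H$ to random cliques of the graphs $R_c$. When $h<\beta n$, all of $H$ fits into any one vertex cluster, and only the colors need balancing.

\section{Absorbing lemma}

By a \emph{ball} we mean the set of vertices of $H$ within distance $t+1$ of some vertex, its \emph{center}. Let $L=L(k,\Delta)$ bound the number of vertices and edges spanned by a ball. The \emph{roots} of an element $z$ are $z$ itself if it is a vertex, and its two ends if it is an edge.

\begin{lemma}\label{lem:local}
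For every element $z$ there is a set $I_z\subseteq V(H)$, containing the roots of $z$ and their neighbors and lying within distance $t-1$ of the roots, with the following property. Let $D\subseteq C$ and $U_1,\dots,U_k\subseteq V$ be nonempty, and let $a,b$ be any two values for $z$. Place the elements of $S(I_z)\setminus\{z\}$ independently, the vertices uniformly in $V$ and the edges uniformly in $D$. Then, with probability at least $\rho$, the resulting placement $\phi$ is valid, $a,b\in A_\phi(z)$, and
\begin{equation}\label{eq:boundary}
|A_\phi(y)\cap U_{\kappa(y)}|\ge\rho|U_{\kappa(y)}|\qquad\text{for all }y\in\partial I_z.
\end{equation}
\end{lemma}
\begin{proof}
Let $x_1,x_2$ be the roots, with $x_1=x_2$ if $z$ is a vertex. For every other vertex $x$ put
\[
g(x)=\min\{t,\operatorname{dist}(x,\{x_1,x_2\})\}\qquad\text{and}\qquad f(x)=Q_{g(x)}(\kappa(x)).
\]
By \ref{W3}, $f$ is a homomorphism from $H-\{x_1,x_2\}$ to $W$. Let $I_z$ consist of the roots and all $x$ with $f(x)\notin Q_t$. This set lies within distance $t-1$ of the roots, and it contains their neighbors since $Q_1$ and $Q_t$ are disjoint. By \ref{W2}, every $y\in\partial I_z$ has $f(y)=Q_t(\kappa(y))$.

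We first place one copy of $W$. Fix $u_1,u_2\in V$. Choose independently a uniform color $\omega_0\in D$ and a vertex $\omega_w$ for each $w\in V(W)$, where $\omega_w$ is uniform in $U_i$ if $w=Q_t(i)$ and uniform in $V$ otherwise. Let $\mathcal E$ be the event that $G_{\omega_0}$ contains
\begin{itemize}
\item $\omega_w\omega_{w'}$ for every edge $ww'$ of $W$ not inside $Q_t$, and
\item $u_s\omega_{Q_1(i)}$ for all $s\in\{1,2\}$ and $i\ne\kappa(x_s)$.
\end{itemize}
Reveal $\omega_0$, then the vertices for $Q_t$, then those for $Q_1$ with position $\kappa(x_1)$ last, and then the others in the order given by \ref{W1}. Those for $Q_t$ are unconstrained. Every later one has to be adjacent to at most $k$ known vertices; for $Q_1$ the count is at most $(k-2)+2$, or $(k-1)+1$ for its last vertex. Any $k$ vertices have at least $\eps n$ common neighbors in $G_{\omega_0}$, so $\Prob[\mathcal E]\ge\eps^{|W|}$.

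Now extend $\phi$ by placing each $y\in\partial I_z$ uniformly in $U_{\kappa(y)}$, independently. Regard the value of each non-root vertex $x$ as a separate copy of $\omega_{f(x)}$, and the value of each edge as a separate copy of $\omega_0$. At most $L$ copies of any variable are needed. By Lemma~\ref{lem:box}, there is $p=p(\eps,k,\Delta)>0$ such that, with probability at least $p$, all combinations of copies satisfy $\mathcal E$. In that case
\begin{itemize}
\item $\phi(x)\phi(y)\in E(G_{\phi(xy)})$ for every edge $xy\in S(I_z)$ that contains no root, and
\item $u_s\phi(y)\in E(G_{\phi(x_sy)})$ for $s\in\{1,2\}$ and every non-root neighbor $y$ of $x_s$.
\end{itemize}
If $z$ is a vertex, apply this with $(u_1,u_2)=(a,b)$. If $z$ is an edge, condition on $(\phi(x_1),\phi(x_2))$ and take this pair as $(u_1,u_2)$. It is an edge of both $G_a$ and $G_b$ with probability at least $1-\frac2k+2\eps\ge\eps$. In either case, with probability at least $\eps p\ge2\rho$, the extended placement is valid and $a,b$ are admissible for $z$.

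Finally, if \eqref{eq:boundary} fails for the original placement, then the extension is valid with conditional probability less than $\rho$. Subtracting proves the lemma.
\end{proof}

Put $m=\mu h$ and $\ell=\mu^2h$.

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Let $B$ be the union of $2m$ disjoint balls. Suppose that each $y\in B$ is assigned a vertex cluster $U_y$ that depends only on its ball and on $\kappa(y)$. Let $D\subseteq C$ with $|D|\ge h/k$. Then there are a set $I$ with $I\cup\partial I\subseteq B$, a choice of $\ell$ vertices and $\ell$ edges of $S(I)$ called \emph{holes}, and an injective valid placement $\phi$ of the other elements of $S(I)$, using only colors from $D$, satisfying the following.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} $\phi$ uses at most $\rho|U|/4$ vertices of each vertex cluster $U$.
\item\label{A2} $|A_\phi(y)\cap U_y|\ge\rho|U_y|$ for all $y\in\partial I$.
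\item\label{A3} If $\phi$ extends to an injective valid placement of all elements of $H$ except the holes, then there is an injective valid placement of all elements of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the centers of $m$ of the balls, and one edge at the center of each other ball. Call these $2m$ elements \emph{slots}. For each slot $z$, the set $I_z\cup\partial I_z$ lies in its ball, so the sets $S_z=S(I_z)$ are disjoint. Let $\phi$ place all their elements independently and uniformly in $V$ or $D$.

Let $A(z)$ be the set of values admissible for $z$ given the placement of $S_z\setminus\{z\}$. Call $z$ \emph{good} if $\phi$ is valid on $S_z$ and the inequality in \ref{A2} holds for all $y\in\partial I_z$. Call $z$ \emph{wide} if $A(z)$ contains at least a $\rho/2$-fraction of the set ($V$ or $D$) from which $\phi(z)$ was drawn. Both properties depend only on the values on $S_z$. By Lemma~\ref{lem:local}, for every possible value $a$ of $\phi(z)$ and every value $b$ for $z$,
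\begin{equation}\label{eq:slot}
\Prob[\,z\text{ is good and }b\in A(z)\mid\phi(z)=a\,]\ge\rho .
\end{equation}
We claim that, with positive probability, all of the following hold.
\begin{enumerate}[label=(\alph*)]
\item At least $\rho m/4$ slots of each kind are good and wide.
\item For every wide slot $z_0$ and every value $b$ for $z_0$, at least $\rho^2m/5$ good slots $z$ of the same kind satisfy $\phi(z)\in A(z_0)$ and $b\in A(z)$. If $n>h^2$, we require this only when $z_0$ is an edge.
\item At most $\rho|U|/4$ elements are placed in each vertex cluster $U$.
\item At most $\rho^2m/10$ slots $z$ \emph{collide}, meaning that some element of $S_z$ has the same value as another placed element.
\end{enumerate}
A slot is good with probability at least $\rho$. A good slot has $\phi(z)\in A(z)$, so a slot is good but not wide with probability at most $\rho/2$. Thus the expected count in (a) is at least $\rho m/2$. For (b), condition on values on $S_{z_0}$ that make $z_0$ wide. By \eqref{eq:slot}, each of the other $m-1$ slots of its kind qualifies independently with probability at least $\rho^2/2$, and there are at most $2mh^2$ pairs $(z_0,b)$ to consider. In (c), the expected count is at most $2mL|U|/n\le\rho|U|/8$, and $|U|\ge\xi h/\Delta$. Chernoff's inequality and a union bound now give (a)--(c) with probability at least $3/4$. The expected count in (d) is at most $(2mL)^2/\min\{n,|D|\}\le\rho^2m/20$, so (d) holds with probability at least $1/2$ by Markov's inequality. This proves the claim.

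Fix such an outcome. Keep the good slots that do not collide, and let $I$ be the union of their sets $I_z$. By (a) and (d), we can choose $\ell$ wide kept slots of each kind as the holes. Restrict $\phi$ to the other elements of $S(I)$. This placement is injective and valid, and satisfies \ref{A1} and \ref{A2}.

For \ref{A3}, take an extension and fill the holes one at a time, changing values only at slots. Every condition involving a kept slot $z$ lies within $S_z$, which contains no other slot, so $A(z)$ remains its set of admissible values throughout. Let $z_0$ be the next hole. Since $|H|\le n$ and $e(H)=h$, some value $b$ for $z_0$ is unused. By (b) and (d), at least $\rho^2m/10>2\ell$ kept slots $z$ have $\phi(z)\in A(z_0)$ and $b\in A(z)$. One of them is not a hole and has not been changed yet. Give its value to $z_0$, and give it the value $b$. In the case excluded from (b) no switch is needed, as $|A(z_0)|\ge\rho n/2>2h\ge|H|$ and so $A(z_0)$ contains an unused vertex.
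\end{proof}

\section{Greedy embedding with target sets}

The small bandwidth lets a greedy algorithm fill the clusters almost completely, because each vertex is placed soon after its first neighbor.

\begin{lemma}\label{lem:embed}
Let $F\subseteq H$. Suppose that each element $z$ of $F$ is assigned a cluster $U_z$ and a target set $T_z\subseteq U_z$ satisfying the following.
\begin{enumerate}[label=\textbf{E\arabic*}]
\item\label{E1} $U_x\times U_y\times U_{xy}$ is dense for every edge $xy$.
\item\label{E2} For every vertex $x$, at most $|T_x|-\zeta|U_x|$ vertices before $x$ are assigned to $U_x$.
\item\label{E3} For every edge $e$, at most $|T_e|-\zeta|U_e|$ edges are assigned to $U_e$.
\end{enumerate}
Then $F$ has an injective valid placement $\sigma$ with $\sigma(z)\in T_z$ for every element $z$.
\end{lemma}
\begin{proof}
Place the vertices in order, each together with the edges to its later neighbors. For an unplaced vertex $y$, let $A_y$ be the current set of unused vertices in $T_y\cap A_\sigma(y)$. We will ensure that placing a neighbor of $y$ keeps at least a $d$-fraction of $A_y$. Until the first neighbor of $y$ is placed, $|A_y|\ge\zeta|U_y|$ by \ref{E2}. After that, at most $\alpha n\le\eta|U_y|$ vertices are placed before $y$. Hence, at all times,
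\[
|A_y|\ge(d^\Delta\zeta-\eta)|U_y|>\Delta\eta|U_y|.
\]
Let $x$ be the next vertex. By \ref{E3}, we can choose pairwise disjoint sets $D_y\subseteq T_{xy}$ of $\lceil\eta|U_{xy}|\rceil$ unused colors, one for each later neighbor $y$ of $x$. By \ref{E1}, for each such $y$, fewer than $\eta|U_x|$ vertices $v\in U_x$ satisfy
\[
\sum_{c\in D_y}|N_{G_c}(v)\cap A_y|<d\,|D_y||A_y|.
\]
So some $v\in A_x$ satisfies none of these inequalities. Put $\sigma(x)=v$, and let $\sigma(xy)$ be a color $c\in D_y$ with $|N_{G_c}(v)\cap A_y|\ge d|A_y|$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

An \emph{allocation} of a subgraph of $H$ is a map $\psi$, not necessarily injective, that gives each of its elements a value in some cluster, with $\psi(x)\psi(y)\in E(R_{\psi(xy)})$ for each of its edges $xy$. We write $U_z$ for the cluster containing $\psi(z)$, and say that $U_z$ \emph{receives} $z$. By \ref{R1}, every allocation satisfies \ref{E1}.

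Set aside $\lceil2\zeta|U|\rceil$ colors from each color cluster $U$. The other colors, at least $(1-3\zeta)h$ of them, form the \emph{pool}. When an edge \emph{takes} a color, it is allocated that color and the color leaves the pool.

Since balls have bounded size, a greedy choice shows the following: any $\sqrt\mu h$ vertices of $H$ include the centers of $2m$ disjoint balls that avoid any given set of at most $\beta h$ vertices.

We now go through the four steps. Steps 1 and 3 depend on the size of $h$. We state here what they achieve, and carry them out in the two subsections below.

\step{Step 1. Allocate a part of $H$.}
We choose $2m$ disjoint balls with union $B$, and allocate an induced subgraph of $H$ containing $B$, so that within each ball $\psi(y)$ depends only on $\kappa(y)$. All edges of this subgraph take colors from the pool, and at least $h/k$ colors remain there.

\step{Step 2. Build the absorber.}
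Apply Lemma~\ref{lem:absorb} with the current pool as $D$ to obtain $I$, the holes and $\phi$. Remove the colors used by $\phi$ from the pool. Cancel the allocation of the elements of $S(I)$, returning their colors to the pool. Let $F=H-I$. The $\ell$ edges that are holes use no colors, and $\ell-3\zeta h\ge\zeta h$. Hence, from now on,
\begin{equation}\label{eq:pool}
|\text{pool}|\ \ge\ \zeta h+|\{e\in E(F): e\text{ has not taken a color}\}|.
\end{equation}
For each allocated element $z$ of $F$, define $T_z=(U_z\cap A_\phi(z))\setminus\im\phi$. This is just $U_z\setminus\im\phi$ unless $z\in\partial I$. By \ref{A1} and \ref{A2},
\begin{equation}\label{eq:target}
|T_x|\ge 3\rho|U_x|/4\qquad\text{for every allocated vertex $x$ of }F.
\end{equation}

\step{Step 3. Allocate the rest of $F$.}
We complete the allocation of $F$ so that \ref{E2} holds and all but at most $\Delta\beta h$ edges take their colors from the pool.

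\step{Step 4. Embed and absorb.}
Consider a color cluster $U$. The colors taken by edges of $F$ are distinct, are not used by $\phi$, and are not among those set aside. At most $\Delta\beta h\le\zeta|U|$ other edges are allocated to $U$. So $U$ receives at most $|U\setminus\im\phi|-\zeta|U|$ edges, which is \ref{E3}. Lemma~\ref{lem:embed} now gives a placement $\sigma$ of $F$. By the choice of target sets, $\phi\cup\sigma$ is an injective valid placement of all elements except the holes, and \ref{A3} yields the required transversal.

\subsection{Case 1: $h\ge\beta n$}

Cut the ordering of $V(H)$ into intervals $J_1,J_2,\dots$ of $\beta h$ vertices, the last possibly shorter. Obtain $P_j$ from $J_j$ by removing its first $t\alpha n$ vertices (or all of them, if there are fewer), and let $Y$ be the set of all removed vertices. There are at most $3/\beta$ intervals, so $|Y|\le3t\alpha n/\beta\le\beta h$. No edge joins two different sets $P_j$.

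\begin{claim}\label{cl:dense}
Let $P$ be a union of some of the sets $P_j$, and suppose that the pool has at least $e(H[P])+\zeta h$ colors. Let $V'\subseteq V$ with $|V'|\ge(1-\eps/2)n$. Then $H[P]$ has an allocation, with colors taken from the pool, satisfying the following. On each $P_j$ it has the form $\psi(x)=\Gamma_j(\kappa(x))$, where $\Gamma_j$ is an ordered $k$-clique of some $R_c$, and the number of vertices received by each vertex cluster $U$ is at most
\[
\frac{|P|}{|V'|-2\eta n}\,|U\cap V'|+\zeta|U|.
\]
\end{claim}
\begin{poc}
Consider the sets $P_j$ in turn. The pool contains at least $(\zeta-\eta)h$ typical colors, so some cluster contains at least $(\zeta-\eta)\xi h\ge\Delta\beta h$ of them. Let the edges of $H[P_j]$ take colors from these, all of which have the same graph $R_c$. Choose $V_j\subseteq V'\cap V(R_c)$ of size divisible by $k$, with $|V_j|\ge|V'|-2\eta n\ge(1-\eps)n$. By \ref{R2}, each vertex of $V_j$ has at most $(\frac1k-\frac\eps2)n\le|V_j|/k$ non-neighbors in $R_c$, counting itself. So Theorem~\ref{thm:HS} partitions $V_j$ into $k$-cliques of $R_c$.

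Independently for each $j$, let $\Gamma_j$ be a uniformly random one of these cliques in a uniformly random order. Then $\psi(x)$ is uniform in $V_j$ for each $x\in P_j$. The number of vertices received by $U$ therefore has mean at most the first term of the stated bound, and variance at most $\sum_j|P_j|^2\le\beta hn\le\beta\Delta n^2$. By Chebyshev's inequality, it exceeds the bound with probability at most $\beta\Delta/(\zeta\xi)^2<\xi$. There are at most $1/\xi$ vertex clusters, so some outcome works for all of them.
\end{poc}

\step{Step 1.}
Let $P$ be the union of the first few sets $P_j$, with $\sqrt\mu h\le|P|\le2\sqrt\mu h$. Choose $2m$ disjoint balls centered in $P$ and avoiding $Y$. Each lies in a single set $P_j$. Allocate $H[P]$ by Claim~\ref{cl:dense} with $V'=V$. Each vertex cluster $U$ receives at most $(2\Delta\sqrt\mu+\zeta)|U|\le\rho|U|/4$ vertices, and at least $h/2\ge h/k$ colors remain in the pool.

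\step{Step 3.}
Form $V'$ from $V\setminus\im\phi$ as follows. From each vertex cluster $U$ delete $\lceil3\zeta|U|\rceil$ vertices, and one more for each vertex of $P\setminus I$ that $U$ has received. This is possible by \ref{A1} and Step~1. As $\phi$ places $|I|-\ell$ vertices,
\[
|V'|\ge n-|P|+\ell-4\zeta n\ge(1-\eps/2)n.
\]
Let $P'$ be the union of the remaining sets $P_j$. Since $\ell\ge\mu^2|H|/2$,
\[
|V'|-|P'|\ge n-|H|+\ell-4\zeta n\ge\mu^2n/2-4\zeta n\ge2\eta n .
\]
By \eqref{eq:pool}, we may apply Claim~\ref{cl:dense} to $P'$ and $V'$. It allocates $H[P']$ so that each vertex cluster $U$ receives at most $|U\cap V'|+\zeta|U|$ further vertices.

It remains to allocate $Y$ and the edges meeting it. Let $R=\bigcup_cR_c$ and $\Gamma_0=\Gamma_1$. By \ref{R2}, any $k$ vertices of $R$ have a common neighbor. So by \ref{W1}, for each $j$ there is a homomorphism $W\to R$ taking $Q_1$ to $\Gamma_{j-1}$ and $Q_t$ to $\Gamma_j$. Split $J_j\setminus P_j$ into consecutive layers of $\alpha n$ vertices, and send each $x$ in the $i$th layer to the image of $Q_i(\kappa(x))$. Apply \ref{W3} with $g=1$ on $P_{j-1}$, $g=i$ on the $i$th layer, and $g=t$ on $P_j$. It shows that every edge meeting $J_j\setminus P_j$ is sent to an edge of some $R_c$, and we allocate it such a color $c$. These edges, at most $\Delta\beta h$ in all, are the only ones that do not take colors from the pool.

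Finally we check \ref{E2}. Note that $|Y|\le\beta h\le\zeta|U|$ for every vertex cluster $U$. By the definition of $V'$, the cluster $U$ therefore receives at most $|U\setminus\im\phi|-\zeta|U|$ vertices of $F$ in total. This gives \ref{E2} outside $\partial I$. A vertex $x\in\partial I$ lies in $P$ and is preceded only by vertices of $P\cup Y$. The cluster $U_x$ receives at most $(\rho/4+\zeta)|U_x|$ of these, so \ref{E2} follows from \eqref{eq:target}.

\subsection{Case 2: $h<\beta n$}

Now $|H|\le2\beta n\le\zeta|U|$ for every vertex cluster $U$, so \ref{E2} holds for any allocation by \eqref{eq:target}. We only have to let every edge take a color from the pool. We send each of the classes $X_1,\dots,X_{k-1}$ to a single vertex, and spread out $X_k$.

\begin{claim}\label{cl:sparse}
Let $q_1,\dots,q_r$ be typical vertices with $0\le r\le k-1$, and let $D\subseteq C$ with $|D|\ge\zeta h$. Let $a_1,\dots,a_r$ be nonnegative integers with sum at most $|D|/2$. Then there are a typical vertex $q$ and disjoint sets $D_i\subseteq D$ with $|D_i|=a_i$ such that $q_iq\in E(R_c)$ for all $i\in[r]$ and $c\in D_i$.
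\end{claim}
\begin{poc}
Choose a typical vertex $q$ uniformly at random, and let $p_i$ be the proportion of colors $c\in D$ with $q_iq\notin E(R_c)$. By \ref{R2} and \ref{R3},
\[
\E p_i\le\frac\eta\zeta+\frac{1/k-\eps/2}{1-\eta}<\frac1k .
\]
Put $\theta_i=a_i/|D|\le1/2$. Then $\sum_i1/(1-\theta_i)\le\sum_i(1+2\theta_i)\le k$, so we can fix $q$ with $\sum_ip_i/(1-\theta_i)<1$. For each $i$ we get $p_i<1-\theta_i$, so at least $a_i$ colors are available for $i$. Among any two indices one has $p_i<1/2$, so any set of two or more indices has at least $|D|/2\ge\sum_ia_i$ colors available. Hall's theorem gives the sets $D_i$.
\end{poc}

Suppose that $X_1,\dots,X_{j-1}$ have been sent to typical vertices $q_1,\dots,q_{j-1}$, and let $X\subseteq X_j$ have $a_i$ edges to $X_i$ for each $i<j$. The claim lets us send all of $X$ to one typical vertex, with these edges taking colors from the pool, whenever the pool has at least $\max\{\zeta h,2\sum_ia_i\}$ colors.

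\step{Step 1.}
Let $e_j$ be the number of edges between $X_j$ and $X_1\cup\dots\cup X_{j-1}$, so that $\sum_je_j=h$. By the choice of $\kappa$, no class meets more than $e_k$ edges, whence $e_k\ge2h/k$. Also, every vertex outside $X_k$ has a neighbor in $X_k$, as otherwise we could move it into $X_k$. So for $j<k$ at least a $1/\Delta$-fraction of the edges meeting $X_j$ go to $X_k$, and $e_j\le(1-1/\Delta)e_k$.

Allocate $X_1,\dots,X_{k-1}$ in turn by Claim~\ref{cl:sparse}. This is possible, since when we reach $X_j$ the size of the pool is at least
\[
e_j+e_k-3\zeta h\ge2e_j+e_k/\Delta-3\zeta h\ge2e_j+\zeta h .
\]
Afterwards at least $2h/k-3\zeta h$ colors remain. Choose $2m$ disjoint balls, with union $B$. At most $\sqrt\mu h$ edges meet $B$, so we can apply the claim to $X_k\cap B$ and still have $h/k$ colors in the pool.

\step{Step 3.}
The vertices not yet allocated are those of $X_k\setminus B$. None of them has a neighbor in $I$, since $I\cup\partial I\subseteq B$. Allocate them one at a time by Claim~\ref{cl:sparse}. Each needs at most $\Delta$ colors, and by \eqref{eq:pool} the pool always has at least $\zeta h\ge2\Delta$ colors.

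This completes Case 2, and with it the proof of Theorem~\ref{main}.\qed

\end{document}
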